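\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator*{\E}{\mathbb E}
\newcommand{\pE}{\tilde{\mathbb E}}
\newcommand{\hl}{\hat\ell}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\iprod}[1]{\langle#1\rangle}
\DeclareMathOperator{\poly}{poly}

\title{List Decodable Regression via Maximum Likelihood}
\author{Claude}
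\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In list-decodable linear regression, a $\beta$-fraction of the labelled examples follow a linear function up to noise $\sigma$, and the others are arbitrary. The task is to output a short list containing a good approximation to that function. We give a short, self-contained proof of the theorem of Raghavendra and Yau that this can be done in polynomial time. Our algorithm fits a pseudodistribution over linear functions by maximum likelihood, and then clusters the posterior means of the examples.
\begin{itemize}
\item \emph{Gaussian examples:} The likelihood is a Taylor polynomial of $(t-\sin t)/t^3$. There are no variables for selecting inliers, and the only constraint is a bound on the norm. The error improves from $O(\sigma/\beta^{3/2})$ to $O(\sigma/\beta)$, and the degree from $O(1/\beta^4)$ to $O(1/\beta^2)$.
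\item \emph{Certifiably anticoncentrated examples:} The same argument with a different likelihood gives the general form of the theorem.
\end{itemize}
In both cases the algorithm is deterministic, and the two fourth-moment hypotheses of the original theorem are not needed.
\end{abstract}

\section{Introduction}

Robust statistics looks for estimators that survive corrupted data. Once the corrupted points form a majority, no single estimate can be trusted, because the outliers may imitate the inliers of several other hypotheses. List-decodable learning \cite{BBV08,CSV17} asks instead for a short list of hypotheses, one of which is accurate.

For linear regression, the input consists of labelled examples $(X_i,y_i)\in\R^d\times\R$ for $i\in[N]$. An unknown set $S$ of $\beta N$ \emph{inliers} satisfies $y_i\approx\iprod{\hl,X_i}$, and nothing is assumed about the other examples. Raghavendra and Yau \cite{RY19} and, independently, Karmalkar, Klivans and Kothari \cite{KKK19} gave the first polynomial-time algorithms. Both apply the Sum-of-Squares (SoS) hierarchy to a polynomial system that encodes a choice of inliers. The purpose of this paper is to give a simpler proof of the main theorem of \cite{RY19}.

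\paragraph{Our Results.}
We assume $N\ge d\ge2$. Running times omit a factor polynomial in the bit length of the input.

\begin{theorem}\label{thm:main}
Let $\beta\in(0,1]$ and $\rho,\sigma>0$, and put $\Lambda=\max\{1,(\rho/\sigma)^{\ln(1/\beta)}\}$. Suppose there are a set $S\subseteq[N]$ of size $\beta N$ and a vector $\hl\in\R^d$ with
\[
\norm{\hl}\le\rho,\qquad \E_{i\in S}\,(y_i-\iprod{\hl,X_i})^2\le\sigma^2 .
\]
In each of the following cases a deterministic algorithm, given the examples and the numerical parameters, outputs a list $\cL$ of at most $\Lambda$ vectors with the stated guarantee.
\begin{enumerate}
\item For some $K=O(1/\beta^2)$ and $\varepsilon=e^{-O(1/\beta)}$ depending only on $\beta$, suppose that
\begin{equation}\label{eq:moments}
\Bigl\lVert\E_{i\in S}X_i^{\otimes k}-\E_{X\sim\cN(0,I)}X^{\otimes k}\Bigr\rVert_2\le\varepsilon\qquad(k=1,\dots,K).
\end{equation}
Then some $\ell\in\cL$ has $\norm{\ell-\hl}=O(\sigma/\beta)$. The running time is $\Lambda\cdot\poly(N)\cdot d^{O(1/\beta^2)}$.
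\item Suppose that $\{X_i\}_{i\in S}$ is $(c,\eta)$-anticoncentrated in degree $D$ (Definition~\ref{def:anti}), where $c\ge1$ and $\eta=\beta/(10^7c)$. Then some $\ell\in\cL$ has $\norm{\ell-\hl}=O(c\sigma/\beta^{3/2})$. The running time is $\Lambda\cdot N^{O(D)}$.
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{RY19} takes $\rho=\norm{\hl}$ and lets $\sigma^2$ be the empirical loss. It gives list size $O((\rho/\sigma)^{\log1/\beta})$, error $O(\sigma/\beta^{3/2})$ and time $(\rho/\sigma)^{\log1/\beta}N^{O(1/\beta^4)}$. Its algorithm, like ours, is given $\beta$, $\rho$ and $\sigma$. Part 1 implies that theorem for Gaussian examples. Part 2, with $c=O(1)$ and $D=O(1/\beta^4)$, is its extension to certifiably anticoncentrated distributions. We use neither its hypercontractivity assumption on the noise nor its bound on the fourth injective norm. The mean estimation theorem of \cite{RY19} is a separate result, which we do not treat.

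The proof treats the data as a mixture of linear regressions and fits the mixing distribution by maximum likelihood. Such a fit cannot neglect a $\beta$-fraction of the data. By anticoncentration, it cannot explain the inliers with functions far from $\hl$ either. One application of Cauchy--Schwarz combines these two facts and shows that most inliers have a posterior mean near $\hl$.

\paragraph{Related Work.}

\paragraph{List Decodable Regression.}
The proof in \cite{RY19} introduces a Boolean variable $w_i$ for each example and imposes moment and noise constraints on the selected examples. It spreads out the solution by minimizing a Euclidean norm, and rounds by repeated conditioning, with a variance-reduction analysis. Its Gaussian certificate is built by polynomial interpolation.

The simplest earlier argument we know, and the closest to ours, is that of \cite{KKK19}. It also uses Boolean variables, a polynomial system and norm minimization, but it rounds directly to the \emph{votes} $\pE[w_i\ell]/\pE[w_i]$. It needs an SoS proof of identifiability from the system, and a polynomial drawn from the theory of weighted approximation. For $\norm{\hl}\le1$ it returns only $O(1/\beta)$ vectors, with error $\delta$ in time $(d/\beta\delta)^{O(1/(\beta\delta)^8)}$; a remark there gives error $\delta+\sigma/\beta$ under noise. The exponent depends on the accuracy, so a further step such as the recentering of \cite{RY19} is needed to reach the theorem above.

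For Gaussian examples we remove the Boolean variables, the polynomial system and the identifiability proof from it. The likelihood does the job of both the constraints and the norm minimization, and the Taylor series of the sine replaces the approximation theory. The program has $d$ indeterminates instead of $N+d$. Boolean variables appear only in part 2, whose hypothesis is phrased in terms of them.

We keep three ideas from these papers. Our posterior means are the analogue of the votes of \cite{KKK19}. The recentering in Section~\ref{sec:iteration} is from \cite{RY19}, which also uses a greedy clustering step. Expressing anticoncentration through a polynomial bump, and reducing its Gaussian average to a univariate inequality, is an idea of both papers.

Later work gives further certificates \cite{BK20,BKRTV24}, and high-accuracy recovery through list-decodable covariance estimation \cite{IK22}. Diakonikolas et al.\ \cite{DKPPS21} show that lists of size $\poly(1/\beta)$ must have error $\Omega(\sigma/(\beta\sqrt{\log(1/\beta)}))$, and that statistical query algorithms need complexity $d^{\poly(1/\beta)}$.

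\paragraph{Maximum Likelihood for Mixtures.}
Maximizing the likelihood over all mixing distributions goes back to Kiefer and Wolfowitz \cite{KW56}. Lemma~\ref{lem:ml} is an approximate form of the classical optimality condition for this problem \cite{Lin83}. Jiang and Guntuboyina \cite{JG21} study the estimator and its posterior means for mixtures of regressions. Here we make the likelihood a polynomial, so that it can be maximized over pseudodistributions, and we analyze the result under adversarial outliers.

\section{Preliminaries}

\subsection{Sum-of-Squares Toolkit}

\begin{definition}
Let $D$ be even. A degree-$D$ \emph{pseudoexpectation on the ball of radius $R$} is a linear functional $\pE$ on the polynomials of degree at most $D$ in $\ell=(\ell_1,\dots,\ell_d)$ such that
\[
\pE[1]=1,\qquad \pE[q^2]\ge0,\qquad \pE[(R^2-\norm{\ell}^2)q^2]\ge0
\]
whenever the degrees allow. When there are additional \emph{Boolean variables} $w_i$, the polynomials may involve them too, and $\pE$ must vanish on multiples of $w_i^2-w_i$.
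\end{definition}

Evaluation at a point of the ball is a pseudoexpectation, and the pseudoexpectations form a convex set.

\begin{fact}[Markov--Luk\'acs; see {\cite[\S1.21]{Sze75}}]\label{fact:uni}
A univariate polynomial that is nonnegative on $\R$ is a sum of squares. A polynomial in $s$ of degree at most $n$ that is nonnegative on $[0,b]$ equals $A_0+sA_1+(b-s)A_2+s(b-s)A_3$, where the $A_j$ are sums of squares and each summand has degree at most $n$.
\end{fact}

\begin{lemma}\label{lem:shift}
Let $\pE$ be a degree-$D$ pseudoexpectation on the ball of radius $R$, let $\norm{\hl}\le R$, and put $v=\ell-\hl$. In the variable $v$, $\pE$ is a pseudoexpectation on the ball of radius $2R$. Moreover, every univariate polynomial $h$ of degree at most $D/2$ satisfies
\[
\pE[h(\norm v^2)]\le\max_{0\le s\le 4R^2}h(s).
\]
\end{lemma}

\begin{proof}
The first claim follows from the identity
\[
4R^2-\norm v^2=2(R^2-\norm\ell^2)+2(R^2-\norm{\hl}^2)+\norm{\ell+\hl}^2 .
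\]
For the second, apply Fact~\ref{fact:uni} to $(\max h)-h$ on $[0,4R^2]$ and substitute $s=\norm v^2$.
\end{proof}

\subsection{Organization}
Section~\ref{sec:overview} reduces the distance to $\hl$ by a factor of $8$, given three lemmas. Section~\ref{sec:iteration} repeats this step to prove Theorem~\ref{thm:main}. The three lemmas are proved in Sections~\ref{sec:ml}, \ref{sec:gauss} and~\ref{sec:general}. The last of these is needed only for part 2.

\section{Technique Overview: Robust Regression}\label{sec:overview}

Write $M=\beta N$, $\gamma_i=y_i-\iprod{\hl,X_i}$ and $\kappa=10^{-6}$. Let $R\ge3$ be an integer, to be fixed below. Call an instance \emph{normalized} if
\[
\norm{\hl}\le R\qquad\text{and}\qquad\E_{i\in S}\gamma_i^2\le\tfrac19 .
\]
By Markov's inequality, the set $S'=\{i\in S:|\gamma_i|\le1\}$ then has at least $8M/9$ elements.

\begin{definition}\label{def:model}
A \emph{model} is a compact convex set $\cC$ of degree-$D$ pseudoexpectations, together with sums of squares $p_1,\dots,p_N$ of degree at most $D-2$. The \emph{likelihood} of $\pE\in\cC$ is $\prod_{i=1}^N\pE[p_i]$, and we require its maximum to be positive. The model is \emph{valid} for a normalized instance if
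\begin{enumerate}
\item[(a)] some $\pE^*\in\cC$ has $\pE^*[p_i]\ge1$ for all $i\in S'$, and
\item[(b)] every $\pE\in\cC$ has $\sum_{i\in S'}\pE[\,p_i\,\norm{\ell-\hl}^2]\le\kappa\beta MR^2$.
\end{enumerate}
\end{definition}

Think of $\pE$ as a prior on $\ell$, and of $p_i$ as the likelihood of example $i$ given $\ell$. The \emph{Gaussian model} uses
\begin{equation}\label{eq:P}
p_i=P(y_i-\iprod{\ell,X_i}),\qquad P(t)=7\sum_{j=0}^m\frac{(-1)^jt^{2j}}{(2j+3)!},\qquad m=44R^2,
\end{equation}
and its set $\cC$ consists of all degree-$(2m+2)$ pseudoexpectations on the ball of radius $R$.

On the range that matters, $P$ is a bump of constant width. A function at distance $s$ from $\hl$ therefore gives the inliers average likelihood $O(1/s)$. This suggests that the sum in (b) is $O(MR)$, which suffices once $R$ is a large multiple of $1/\beta$.

\begin{lemma}[Gaussian examples]\label{lem:gauss}
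Formula \eqref{eq:P} defines a model on every input. For some $R=O(1/\beta)$, this model is valid for every normalized instance that satisfies \eqref{eq:moments} with $K=2m$ and $\varepsilon=e^{-5R}$.
\end{lemma}

\begin{lemma}[Certified examples]\label{lem:general}
For some $R=O(c/\beta^{3/2})$, the model defined in Section~\ref{sec:general} is valid for every normalized instance that satisfies the hypothesis of part 2 of Theorem~\ref{thm:main}.
\end{lemma}

The outliers may have enormous likelihoods. The next lemma needs only that their likelihoods are nonnegative.

\begin{lemma}[Likelihood maximization]\label{lem:ml}
In any model, if $\pE\in\cC$ has at least half the maximum likelihood, then every $\pE^*\in\cC$ satisfies
\[
\sum_{i=1}^N\frac{\pE^*[p_i]}{\pE[p_i]}\le5N .
\]
\end{lemma}

With these lemmas in hand we can state and analyze the main step.

\begin{algo}[PosteriorMeans]\label{alg:step}\leavevmode
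\begin{enumerate}
\item Find $\pE\in\cC$ with at least half the maximum likelihood.
\item For each $i\in[N]$, compute the posterior mean $u_i=\pE[p_i\ell]/\pE[p_i]$.
\item While there is a $j\in[N]$ such that at least $3M/4$ unmarked indices $i$ have $\norm{u_i-u_j}\le R/12$, output $u_j$ and mark these indices.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:step}
Algorithm~\ref{alg:step} always outputs at most $\beta^{-2}$ vectors. If the instance is normalized and the model is valid, one of them is within $R/8$ of $\hl$.
\end{theorem}

\begin{proof}
Each output marks at least $3M/4$ new indices, so there are at most $\lfloor4/(3\beta)\rfloor$ outputs. This is at most $\beta^{-2}$ if $\beta\le3/4$, and equals $1$ otherwise.

Put $a_i=\pE[p_i]>0$. Lemma~\ref{lem:ml} and (a) give $\sum_{i\in S'}1/a_i\le5N$. Since $\pE[p_i(\ell-u_i)]=0$ and $p_i$ is a sum of squares,
\[
\pE[p_i\norm{\ell-\hl}^2]=\pE[p_i\norm{\ell-u_i}^2]+a_i\norm{u_i-\hl}^2\ge a_i\norm{u_i-\hl}^2 .
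\]
Cauchy--Schwarz and (b) now give
\[
\Bigl(\sum_{i\in S'}\norm{u_i-\hl}\Bigr)^2
\le\Bigl(\sum_{i\in S'}\frac1{a_i}\Bigr)\Bigl(\sum_{i\in S'}a_i\norm{u_i-\hl}^2\Bigr)
\le5N\cdot\kappa\beta MR^2\le\Bigl(\frac{MR}{400}\Bigr)^2 .
\]
Call $i$ \emph{good} if $\norm{u_i-\hl}\le R/24$. At most $24M/400$ indices in $S'$ are not good, so at least $3M/4$ indices are good. Step 3 cannot stop with all good indices unmarked, since any good $j$ would then qualify. Hence some output is within $R/12$ of a good $u_i$, and so within $R/8$ of $\hl$.
\end{proof}

\section{Iterative Contraction}\label{sec:iteration}

We recenter the labels at each candidate, rescale them, and repeat. Let $\rho_t=\rho/8^t$.

\begin{algo}[ListDecode]\label{alg:main}
Start with $\cL_0=\{0\}$. For $t=0,1,\dots$, do the following.
\begin{enumerate}
\item If $\rho_t<3R\sigma$, output $\cL_t$ and stop.
\item For each $z\in\cL_t$, run Algorithm~\ref{alg:step} with the labels $(R/\rho_t)(y_i-\iprod{z,X_i})$. For each of its outputs $u$, put $z+(\rho_t/R)u$ into $\cL_{t+1}$.
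\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R$ and the model from Lemma~\ref{lem:gauss} in part 1, and from Lemma~\ref{lem:general} in part 2. We claim that each $\cL_t$ contains a vector $z$ with $\norm{z-\hl}\le\rho_t$. This holds for $t=0$.

Suppose it holds for $t$, and that $\rho_t\ge3R\sigma$. The relabelled instance for this $z$ has target $(R/\rho_t)(\hl-z)$, whose norm is at most $R$. Its mean squared noise on $S$ is at most $(R\sigma/\rho_t)^2\le1/9$. So it is normalized. The points $X_i$ have not changed, so its model is valid. Theorem~\ref{thm:step} gives the claim for $t+1$. The final error is therefore less than $3R\sigma$, which is the bound asserted in each part.

Let $\cL_T$ be the output, so $|\cL_T|\le\beta^{-2T}$. If $T=0$, this is $1$. Otherwise $\rho_{T-1}\ge3R\sigma\ge8\sigma$, which gives $e^{2T}\le8^T\le\rho/\sigma$. Hence
\[
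\beta^{-2T}=(e^{2T})^{\ln(1/\beta)}\le\Lambda .
\]
Algorithm~\ref{alg:step} is called at most $T\Lambda$ times, and $T$ is bounded by the bit length of the input. By Remark~\ref{rem:time}, each call takes time $\poly(N)\,d^{O(1/\beta^2)}$ in part 1 and $N^{O(D)}$ in part 2.
\end{proof}

\section{Likelihood Maximization}\label{sec:ml}

\begin{proof}[Proof of Lemma~\ref{lem:ml}]
Put $x_i=\pE^*[p_i]/\pE[p_i]\ge0$. The mixture $(N\pE+\pE^*)/(N+1)$ lies in $\cC$, so its likelihood is at most twice that of $\pE$. Thus
\[
2\ge\prod_{i=1}^N\frac{N+x_i}{N+1}
=\Bigl(1+\frac1N\Bigr)^{-N}\prod_{i=1}^N\Bigl(1+\frac{x_i}N\Bigr)
\ge\frac1e\Bigl(1+\frac1N\sum_{i=1}^Nx_i\Bigr).
\]
So $\sum_ix_i\le(2e-1)N\le5N$.
\end{proof}

\begin{remark}[Running time and numerical accuracy]\label{rem:time}
Step 1 of Algorithm~\ref{alg:step} is a convex program, since $\sum_i\log\pE[p_i]$ is concave. Its coordinates are the values of $\pE$ on the $n$ nonconstant monomials, taken multilinear in any Boolean variables. Here $n=d^{O(m)}$ in the Gaussian model and $n=N^{O(D)}$ in the other. The ellipsoid method \cite{GLS88} solves it in time $\poly(N,n)$, for the following standard reasons.

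The set $\cC$ is defined by two positive semidefiniteness constraints and at most one linear inequality. All coordinates are bounded by $R^D$ in absolute value, by the ball constraint and Cauchy--Schwarz. The uniform distribution on the ball, with independent Boolean variables of small positive mean, has rational moments and satisfies these constraints strictly. So $\cC$ contains a ball of radius $2^{-\poly}$. Shrinking $\cC$ by a factor $2N$ towards a maximizer gives a set of volume at least $2^{-\poly}$. On this set the likelihood is at least $(1-\frac1{2N})^N\ge\frac12$ times the maximum. The method therefore finds an exactly feasible point with the required likelihood.
\end{remark}

\section{Certifying Gaussian Anticoncentration}\label{sec:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Let $\varphi(t)=7(t-\sin t)/t^3$, with $\varphi(0)=7/6$. This function is even, continuous and positive, and $t^2\varphi(t)\to7$ as $|t|\to\infty$. It is thus within constant factors of $1/(1+t^2)$. So there is an absolute constant $A$ with
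\[
\int_\R\varphi\le A,\qquad\varphi(t-\gamma)\le A\varphi(t)\quad\text{for all }t\in\R\text{ and }|\gamma|\le1 .
\]
For $t\ge0$, the successive Taylor polynomials of $\sin t$ lie alternately above and below it, as one sees by integrating $\cos t\le1$ repeatedly. Since $m$ is even, this gives
\begin{equation}\label{eq:taylor}
\varphi(t)\le P(t)\le\varphi(t)+\frac{t^{2m}}{(2m)!}\qquad(t\in\R).
\end{equation}
In particular $P$ is positive, hence a sum of squares, and \eqref{eq:P} defines a model. The same Taylor bounds give $P\ge\varphi\ge7(\frac16-\frac1{120})>1$ on $[-1,1]$. So evaluation at $\hl$ satisfies (a).

We prove (b) in three steps. Put $v=\ell-\hl$ and fix $\pE\in\cC$. All implied constants are absolute.

\medskip\noindent\emph{Removing the noise.}
Define
\[
Q(t)=A\,P(t)+\frac{4^m(t^{2m}+1)}{(2m)!}.
\]
By \eqref{eq:taylor}, $0\le P(t-\gamma)\le Q(t)$ for all $t\in\R$ and $|\gamma|\le1$. For $i\in S'$ we have $p_i=P(\iprod{v,X_i}-\gamma_i)$, so $Q(\iprod{v,X_i})-p_i$ is a sum of squares by Fact~\ref{fact:uni}. So is $Q(\iprod{v,X_i})$ for every $i$. Therefore
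\begin{equation}\label{eq:noise}
\sum_{i\in S'}\pE[p_i\norm v^2]\le M\cdot\pE\Bigl[\norm v^2\E_{i\in S}Q(\iprod{v,X_i})\Bigr].
\end{equation}

\medskip\noindent\emph{The Gaussian average.}
Let $G\sim\cN(0,1)$ and $0<s\le2R$. The density of $sG$ is at most $1/s$, so $\E\varphi(sG)\le A/s$. Also $\E(sG)^{2m}/(2m)!=(s^2/2)^m/m!$. With \eqref{eq:taylor}, these give
\[
\E Q(sG)\le\frac{A^2}s+(A+2)\frac{(8R^2)^m}{m!}.
\]
Since $m=44R^2$, the last fraction is at most $(8eR^2/m)^m\le2^{-m}\le1/s$. Hence $s^2\E Q(sG)=O(R)$ on $[0,2R]$. This expression is a polynomial of degree $m+1$ in $s^2$. For a fixed vector $v$ and $X\sim\cN(0,I)$, the variable $\iprod{v,X}$ is distributed as $\norm vG$. Lemma~\ref{lem:shift} therefore gives
\begin{equation}\label{eq:avg}
\pE\Bigl[\norm v^2\E_{X\sim\cN(0,I)}Q(\iprod{v,X})\Bigr]=O(R).
\end{equation}

\medskip\noindent\emph{Passing to the sample.}
Write $Q(t)=\sum_{j=0}^mq_jt^{2j}$. The definitions of $P$ and $Q$ give $|q_j|=O(4^j/(2j)!)$. Let $\Delta_j$ be the difference of tensors in \eqref{eq:moments} for $k=2j$. As a symmetric $d^j\times d^j$ matrix it has operator norm at most $\varepsilon$. So both polynomials $\varepsilon\norm v^{2j}\pm\iprod{\Delta_j,v^{\otimes2j}}$ are sums of squares. By Lemma~\ref{lem:shift} again, the pseudoexpectation on the right of \eqref{eq:noise} exceeds the one in \eqref{eq:avg} by
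\[
\sum_{j=1}^mq_j\,\pE\bigl[\norm v^2\iprod{\Delta_j,v^{\otimes2j}}\bigr]
\le\varepsilon\sum_{j=1}^m|q_j|(2R)^{2j+2}=O(\varepsilon R^2e^{4R})=O(1).
\]

\medskip
Altogether, $\sum_{i\in S'}\pE[p_i\norm v^2]\le C_0MR$ for an absolute constant $C_0\ge1$. Taking $R=\lceil C_0/(\kappa\beta)\rceil$ proves (b).
\end{proof}

\section{Certifiably Anticoncentrated Distributions}\label{sec:general}

\begin{definition}\label{def:anti}
Let $D\ge4$ be even. The points $\{X_i\}_{i\in S}$ are \emph{$(c,\eta)$-anticoncentrated in degree $D$} if the following holds for every $r>0$. Every degree-$D$ pseudoexpectation in $v$ on the ball of radius $r$, with Boolean variables $w_i$, satisfies
\begin{equation}\label{eq:anti}
\E_{i\in S}\pE[w_i\norm v^2]\le\frac1{\eta^2}\E_{i\in S}\pE[w_i\iprod{X_i,v}^2]+c\eta r^2 .
\end{equation}
\end{definition}

Definition 8.2 of \cite{RY19} calls a distribution SoS-anticoncentrated when, for each $\eta$, a large sample from it has an SoS proof of this inequality with high probability. We need only the resulting inequality \eqref{eq:anti} for the inliers, which is also how the definition is used in \cite{RY19}.

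The model for this case has $p_i=w_i^2$. Its set $\cC$ consists of the degree-$D$ pseudoexpectations on the ball of radius $R$, with Boolean variables $w_1,\dots,w_N$, that satisfy
\begin{equation}\label{eq:loss}
\sum_{i=1}^N\pE[w_if_i^2]\le\frac M9,\qquad\text{where }f_i=y_i-\iprod{\ell,X_i}.
\end{equation}
On any input, taking $\ell=0$ and independent $w_i$ of small positive mean gives a member of $\cC$ with positive likelihood.

\begin{proof}[Proof of Lemma~\ref{lem:general}]
Evaluation at $\ell=\hl$, with $w$ the indicator vector of $S$, lies in $\cC$ and satisfies (a).

For (b), put $v=\ell-\hl$, so that $\iprod{X_i,v}=\gamma_i-f_i$. Then
\[
2\gamma_i^2+2w_if_i^2-w_i\iprod{X_i,v}^2=2(1-w_i)\gamma_i^2+w_i(\gamma_i+f_i)^2 .
\]
Under $\pE$ we may replace $w_i$ and $1-w_i$ by their squares. So the right side has nonnegative pseudoexpectation, and every term of \eqref{eq:loss} is nonnegative as well. It follows that $\E_{i\in S}\pE[w_i\iprod{X_i,v}^2]\le\frac29+\frac29\le1$. By Lemma~\ref{lem:shift} we may use \eqref{eq:anti} with $r=2R$, which gives
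\[
\sum_{i\in S'}\pE[p_i\norm v^2]\le\sum_{i\in S}\pE[w_i\norm v^2]\le M\bigl(\eta^{-2}+4c\eta R^2\bigr).
\]
The choice $\eta=\beta/(10^7c)$ makes $4c\eta\le\kappa\beta/2$. Taking $R=\lceil\eta^{-1}\sqrt{2/(\kappa\beta)}\,\rceil=O(c/\beta^{3/2})$ makes $\eta^{-2}\le\kappa\beta R^2/2$. This proves (b).
\end{proof}

\begin{remark}[Samples with the right moments]
In \cite{RY19}, a distribution $\cD$ is shown to be anticoncentrated by exhibiting a polynomial $J(t)\ge\max\{0,1-t^2/\eta^2\}$ such that $\pE[\norm v^2\E_{X\sim\cD}J(\iprod{X,v})]\le c\eta$ for all degree-$D$ pseudoexpectations on the unit ball. For such $\cD$, any sample whose moments up to order $\deg J$ are close enough to those of $\cD$ is $(2c,\eta)$-anticoncentrated in degree $D+2$. Indeed, with $t=\iprod{X_i,v}$,
\begin{multline*}
\norm v^2J(t)+w_it^2/\eta^2-w_i\norm v^2\\
=(1-w_i)\norm v^2J(t)+w_i\norm v^2\bigl(J(t)-1+t^2/\eta^2\bigr)+w_i(1-\norm v^2)\,t^2/\eta^2 ,
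\end{multline*}
and each term on the right has nonnegative pseudoexpectation. Average over $S$ and replace the sample moments by those of $\cD$. This costs at most $c\eta$ when the moments are close enough, because $\pE$ is bounded by $1$ on monomials. Rescaling $v$ handles every radius $r$. So part 2 also covers the hypothesis stated as closeness of moments to $\cD$.
\end{remark}

\end{document}
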